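\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}

\title[Bernstein functions and Sturm--Liouville zeros]
{Bernstein functions, operator convexity, and Sturm--Liouville zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $x_k(E)$ denote the $k$-th largest zero of the recessive solution
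of
$$
 -u''+q(x)u=Eu,
$$
where $q$ is a confining potential on a half-line. Sturm's theorem
says that $x_k$ increases. We determine the potentials for which this
monotonicity persists to every order. The derivatives $x_k'$ are
completely monotone, for $q$ and for all its tilts $q(x)+bx$,
$b\geq0$, if and only if $q''$ is completely monotone. The zeros $x_k$
are Pick functions, for $q$ and for all its tilts, if and only if $q$
is operator convex. The first result rests on an analogue of Watson's
formula for the derivative of a Bessel zero, which we construct for
every potential in the class. A companion theorem treats radial
equations. As applications we obtain monotonicity of all orders in the
degree for Hermite, Laguerre, and Jacobi zeros, including an all-order
form of an inequality conjectured by Gautschi in 2009.
\end{abstract}

\maketitle

\section{Introduction}

Let $I=(a,\infty)$, where $-\infty\leq a<\infty$. We call
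$q:I\to\R$ a confining potential if it is continuous and
$q(x)\to+\infty$ as $x\to+\infty$. For each real $E$, the equation
\begin{equation}\label{eq:SL}
 -u''+q(x)u=Eu
\end{equation}
has, up to a constant factor, exactly one nontrivial solution which is
square integrable near $+\infty$. This is the recessive solution. We
list its zeros in $I$ in decreasing order,
$$
 x_1(E)>x_2(E)>\cdots.
$$
The $k$-th zero exists for $E$ in an open interval $J_k$ which is
unbounded above, and it increases with $E$. For $q(x)=x^2$ and
$E=2n+1$, these are the zeros of the Hermite polynomial $H_n$.

A smooth function $f$ is completely monotone if $(-1)^rf^{(r)}\geq0$
for all $r\geq0$. A positive function $f$ is logarithmically completely
monotone if $-(\log f)'$ is completely monotone; $f$ is then completely
monotone too. A real function $f$ on an interval is operator monotone,
or operator convex, if $A\mapsto f(A)$ is monotone, or convex, on
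Hermitian matrices of every size with spectrum in that interval. By
Loewner's theorem, operator monotonicity means that $f$ continues
holomorphically to a Pick function, that is, to a map of the upper
half-plane $\Hh$ into its closure. The nonnegative operator monotone
functions on $(0,\infty)$ are the complete Bernstein functions; see
\cite[Chapters~6 and~12]{Schilling}.

Higher monotonicity of zeros has been studied in two directions. For
dependence on the rank $k$ there is a general theory, begun by Lorch
and Szego \cite{LorchSzego} and based on a theorem of Hartman
\cite{Hartman}, whose hypotheses are sign conditions on the coefficient
of the equation. Dependence on a parameter has instead been examined
one family at a time. The classical tool is Watson's formula
$$
 \frac{\dd c}{\dd\nu}=2c\int_0^\infty K_0(2c\sinh t)e^{-2\nu t}\,\dd t
$$
for a zero $c$ of a cylinder function \cite[\S15.6]{Watson}; its
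connection with differential equations is discussed by Muldoon
\cite{Muldoon}. Elbert and Muldoon \cite{ElbertMuldoon} found a formula
of this type for the Hermite functions $H_\nu$ and deduced that the
derivative of a zero with respect to $\nu$ is completely monotone. They
also considered certain confluent hypergeometric functions. Gautschi
\cite{Gautschi2018} conjectured inequalities of all orders for scaled
ultraspherical zeros as functions of the index. Castillo
\cite{Castillo} has recently settled these conjectures, obtaining the
positive assertions by continuing the zeros to Pick functions. His
proof uses the factorised Jacobi discriminant and the reality of the
zeros of the polynomials in the index.

Each of these parameter results depends on an identity peculiar to the
family in question. For a general potential, the results we know stop
at the second order: Sturm's theorem gives monotonicity, and the
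inequality of Brascamp and Lieb \cite{BrascampLieb} shows that $x_1$ is
concave when $q$ is convex. One may therefore ask whether monotonicity
of all orders is confined to special functions or follows from a
property of the equation.

We answer this question for the spectral parameter. Adding a uniform
field does not affect the convexity properties of a potential, so we
consider $q$ together with its tilts $q(x)+bx$, $b\geq0$. The
corresponding zeros and intervals are written $x_{k,b}$ and $J_{k,b}$.
Our two main results are the following characterisations.

\begin{theorem}\label{thm:Bernstein}
For a confining potential $q$, the following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $q$ is smooth and $q''$ is completely monotone on $I$.
\item For every $b\geq0$ there is a positive measure $\Pi_b$ on
$[0,\infty)^2$, independent of $k$, such that
\begin{equation}\label{eq:Watson}
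 x_{k,b}'(E)=\iint e^{-s\,x_{k,b}(E)-tE}\,\Pi_b(\dd s,\dd t),
 \quad k\geq1,\quad E\in J_{k,b}.
\end{equation}
\item For every $b\geq0$ and every $k$, the derivative $x_{k,b}'$ is
completely monotone on $J_{k,b}$.
\item For one value of $k$ and an unbounded set of $b\geq0$, the
derivative $x_{k,b}'$ is completely monotone on $J_{k,b}$.
\end{enumerate}
When these conditions hold, each distance $x_j-x_k$, $j<k$, is
logarithmically completely monotone on $J_k$. If moreover $q$ is not
affine, then $(-1)^{r-1}x_k^{(r)}>0$ for every $r\geq1$.
\end{theorem}

\begin{theorem}\label{thm:Pick}
For a confining potential $q$, the following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $q$ is operator convex on $I$.
\item For every $b\geq0$ and every $k$, the zero $x_{k,b}$ is operator
monotone on $J_{k,b}$.
\item For one value of $k$ and an unbounded set of $b\geq0$, the zero
$x_{k,b}$ is operator monotone on $J_{k,b}$.
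\end{enumerate}
\end{theorem}

Both classes are infinite-dimensional cones, and their members need not
be explicitly solvable. On $(0,\infty)$, the potentials $x^p$ with
$1\leq p\leq2$, $x\log x$, and $x^2+1/x$ belong to both. The potentials
$x+e^{-x}$ and $x^2+1/x^2$ belong to the first class only, and $x^4$
belongs to neither.

Zeros counted from a finite endpoint require a different hypothesis.
Let $\alpha>-1$, let $0<L\leq\infty$, and let $w$ be smooth and even on
$(-L,L)$. The regular solution of
\begin{equation}\label{eq:radial}
 -u''+\left(\frac{\alpha^2-1/4}{x^2}+w(x)\right)u=Eu,\quad 0<x<L,
\end{equation}
is $u=x^{\alpha+1/2}U$ with $U$ smooth, even, and $U(0)=1$. Denote its
zeros by $r_1(E)<r_2(E)<\cdots$, and put $r_0=0$. We call a function on
$(-L,L)$ a cosh transform if it equals
$\int_{[0,\infty)}\cosh(px)\,\nu(\dd p)$ for a positive measure $\nu$.

\begin{theorem}\label{thm:radial}
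Let $\alpha>-1$ and $|\alpha|\geq1/2$, and put $v=2w+xw'$. The
following hold on the whole interval on which $r_k$ exists.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $v''$ is a cosh transform, then $r_k-r_j$ is logarithmically
completely monotone for $0\leq j<k$.
\item If $v$ itself is a cosh transform, then $\sqrt E\,r_k(E)$ is
logarithmically completely monotone as well.
\end{enumerate}
\end{theorem}

For the classical polynomials, the spectral parameter is determined by
the degree. Write $\xi_{n,1}<\cdots<\xi_{n,n}$ for the zeros of
$L_n^{(\alpha)}$, and $\theta_{n,1}<\cdots<\theta_{n,n}$ for those of
$P_n^{(\alpha,\beta)}(\cos\theta)$ in $(0,\pi)$. Put
$\gamma_n=n+(\alpha+\beta+1)/2$, and let $\Delta$ denote the forward
difference in $n$.

\begin{corollary}\label{cor:classical}
Fix $k\geq1$, and let $n\geq k$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The $k$-th largest zero of $H_n$ is the value at $n$ of an
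operator monotone function on $(k-1,\infty)$.
\item If $\alpha>-1$ and $|\alpha|\geq1/2$, then
$$
 (-1)^{r}\Delta^r\xi_{n,k}\geq0,\quad
 (-1)^{r-1}\Delta^r\sqrt{\xi_{n,n+1-k}}>0,\quad r=1,2,\ldots.
$$
\item If $\alpha,\beta>-1$ and $|\alpha|,|\beta|\geq1/2$, then
$\gamma_n\theta_{n,k}$ is the value at $\gamma_n^2$ of a
logarithmically completely monotone function. In particular, its
divided differences of every order $r$ with respect to $\gamma_n^2$ are
zero or have the sign $(-1)^r$.
\end{enumerate}
\end{corollary}

Part (1) strengthens the theorem of Elbert and Muldoon. The case $r=1$
of part (3) is, apart from strictness, the inequality
$\gamma_{n+1}\theta_{n+1,k}<\gamma_n\theta_{n,k}$ conjectured by
Gautschi \cite{Gautschi2009}. It was treated by Lun and Rafaeli
\cite{LunRafaeli} and proved on its exact parameter region by Castillo
and Rafaeli \cite{CastilloRafaeli}. Part (3) supplies all the higher
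inequalities on Gautschi's original region.

The main new idea is the construction of the measure in
\eqref{eq:Watson}. All the zeros move along one vector field $F(x,E)$,
which solves an inhomogeneous form of Appell's third-order equation.
When $q$ is a linear function plus a positive combination of decaying
exponentials, this equation can be solved by an iteration which
preserves Laplace transforms of positive measures. For
Theorem~\ref{thm:Pick} we continue the zeros into the upper half-plane,
as in \cite{Castillo}, but there is no discriminant to work with.
Instead, operator convexity makes the equation dissipative on
horizontal lines. This confines the zeros to $\Hh$ and also prevents
their escape to infinity. The converse statements follow by recovering
$q$ from a single zero in a strong field.

Section~\ref{sec:tools} collects the analytic tools, and
Section~\ref{sec:transport} describes the transport of zeros. The
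formula \eqref{eq:Watson} is proved in Section~\ref{sec:Watson} and the
Pick property in Section~\ref{sec:Pick}. Section~\ref{sec:field}
contains the strong-field limit and completes the proofs of the two
characterisations. The radial equation is the subject of
Section~\ref{sec:radial}. In Section~\ref{sec:classical} we derive
Corollary~\ref{cor:classical} and examine its parameter restrictions.

\section{Analytic preliminaries}\label{sec:tools}

\subsection{Completely monotone functions}

By Bernstein's theorem \cite[Theorem~1.4]{Schilling}, a completely
monotone function $f$ on an open interval $J$ which is unbounded above
is the Laplace transform of a positive measure on $[0,\infty)$. Three
consequences will be used. First, $f$ is real-analytic. Secondly, for
$E_1\in J$ the Taylor series of $f(E_1-\tau)$ in $\tau$ has nonnegative
coefficients and converges to that function for
$0\leq\tau<E_1-\inf J$. Thirdly, no derivative of $f$ vanishes anywhere
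unless $f$ is constant.

\begin{lemma}\label{lem:CM}
Let $J$ be an open interval which is unbounded above.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $f_m\to f$ locally uniformly on $J$, each compact subinterval
being in the domain of $f_m$ for large $m$. If, for a fixed $r_0$, all
the $f_m^{(r_0)}$ are completely monotone, then $f$ is smooth and
$f^{(r_0)}$ is completely monotone.
\item If $f$ is real-analytic on $J$ and completely monotone on some
half-line $(c,\infty)\subset J$, then it is completely monotone on $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), each $(-1)^rf^{(r_0+r)}$ is a nonnegative distribution, and
hence a measure. A function whose derivatives of all large orders are
measures is smooth. In (ii), suppose that the least admissible $c$
belongs to $J$. By continuity, $(-1)^rf^{(r)}(c)\geq0$ for all $r$. The
Taylor expansion at $c$ then gives the same inequalities on an interval
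to the left of $c$, contrary to minimality.
\end{proof}

\subsection{Operator monotone and operator convex functions}

We use the following facts from \cite[Chapter~V]{Bhatia}. Both classes
are closed under pointwise limits. Let $a$ be finite and $x_0>a$. An
operator monotone function on $(a,\infty)$ has the form
$$
 g(x)=g(x_0)+\int\frac{x-x_0}{1+\sigma(x-x_0)}\,\rho(\dd\sigma),
$$
where $\rho$ is a finite positive measure on $[0,1/(x_0-a)]$. The
kernel is operator concave in $x$. Hence every operator monotone
function on an interval which is unbounded above is operator concave.
If $q$ is operator convex on $(a,\infty)$, then the quotient
$(q(x)-q(x_0))/(x-x_0)$ is operator monotone, so that
\begin{equation}\label{eq:Kraus}
 q(x)=q(x_0)+q'(x_0)(x-x_0)
 +\int\frac{(x-x_0)^2}{1+\sigma(x-x_0)}\,\rho(\dd\sigma)
\end{equation}
for a measure of the same kind.

\subsection{Zeros and eigenvalues}

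For $x\in I$, let $\Lambda_1(x)<\Lambda_2(x)<\cdots$ be the eigenvalues
of \eqref{eq:SL} on $(x,\infty)$ with a Dirichlet condition at $x$.
Each $\Lambda_k$ is continuous and strictly increasing, and tends to
$+\infty$. By the oscillation theorem, $x_k$ is the inverse function of
$\Lambda_k$, and $J_k=\Lambda_k(I)$. The Weyl function is meromorphic,
so locally in $E$ the recessive solution can be normalised to depend
analytically on $E$. Green's formula then gives
$u_Eu'-uu_E'=-\int_x^\infty u^2$. See \cite[Chapter~9]{Teschl} for this
background. If $q$ is real-analytic, it follows that $x_k$ is
real-analytic and
\begin{equation}\label{eq:Hadamard}
 x_k'(E)=\frac{1}{u'(x_k)^2}\int_{x_k}^\infty u^2\,\dd x.
\end{equation}

\begin{lemma}\label{lem:limit}
Let $q_m\to q$ locally uniformly on $I$, and suppose that all the $q_m$
lie above one affine function of positive slope. Then
$x_k(\,\cdot\,;q_m)\to x_k(\,\cdot\,;q)$ locally uniformly on the
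interval $J_k$ of $q$.
\end{lemma}

\begin{proof}
Fix $x\in I$. The min--max principle with compactly supported test
functions gives $\limsup\Lambda_k(x;q_m)\leq\Lambda_k(x;q)$. Given $M$
and $\varepsilon>0$, we have $q_m\geq\min(q,M)-\varepsilon$ on
$[x,\infty)$ for large $m$. By monotone convergence of quadratic forms,
the $k$-th min--max value for $\min(q,M)$ increases to $\Lambda_k(x;q)$
as $M\to\infty$. Thus $\Lambda_k(x;q_m)\to\Lambda_k(x;q)$. All these
functions of $x$ are continuous and strictly increasing, so their
inverses converge locally uniformly.
\end{proof}

\section{Transport of the zeros}\label{sec:transport}

Products of two solutions of \eqref{eq:SL} are annihilated by Appell's
operator
$$
 \cL F:=F'''+4(E-q)F'-2q'F,
$$
where primes denote derivatives in $x$. For a solution $u$ and a smooth
function $F$, set
$$
 \cB:=F\bigl(u'^2+(E-q)u^2\bigr)-F'uu'+\tfrac12F''u^2.
$$
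Differentiating and substituting $u''=(q-E)u$, we obtain
\begin{equation}\label{eq:Appell}
 \cB'=\tfrac12u^2\,\cL F.
\end{equation}
At a zero of $u$ we have $\cB=Fu'^2$. Therefore, if $\cL F=-2$ and
$\cB\to0$ at $+\infty$, then \eqref{eq:Hadamard} becomes
\begin{equation}\label{eq:flow}
 x_k'(E)=F\bigl(x_k(E),E\bigr).
\end{equation}

A smooth function of several variables is jointly completely monotone
if each partial derivative of total order $r$ is zero or has the sign
$(-1)^r$. The next lemma extracts higher monotonicity from an equation
such as \eqref{eq:flow}. Inductions of this kind are used in
\cite{LorchSzego} and \cite{ElbertMuldoon}.

\begin{lemma}\label{lem:flow}
Let $F$ be jointly completely monotone on a convex set
$\Omega\subset\R^2$. Consider solutions of $y'=F(y,E)$ whose graphs lie
in $\Omega$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Phi$ is jointly completely monotone on $\Omega$, then
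$\Phi(y(E),E)$ is completely monotone. In particular, $y'$ is
completely monotone.
\item If $y_1>y_2$ are two solutions, then $y_1-y_2$ is logarithmically
completely monotone.
\end{enumerate}
\end{lemma}

\begin{proof}
Jointly completely monotone functions form a cone which is closed under
products and under each negative partial derivative. The operator
$-\partial_E-F\partial_y$ therefore preserves this cone, and iterating
it proves (i). For (ii), observe that
$$
 -\frac{\dd}{\dd E}\log(y_1-y_2)
 =-\int_0^1F_y\bigl(\vartheta y_1+(1-\vartheta)y_2,E\bigr)\,
 \dd\vartheta.
$$
The right-hand side is jointly completely monotone in $(y_1,y_2,E)$.
Now iterate
$-\partial_E-F(y_1,E)\partial_{y_1}-F(y_2,E)\partial_{y_2}$.
\end{proof}

\section{A Watson formula for general potentials}\label{sec:Watson}

We begin with exponential potentials, which we regard as defined on
the whole line.

\begin{proposition}\label{prop:exp}
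Let
\begin{equation}\label{eq:exp}
 q(x)=b_0x+c_0+\sum_j\mu_je^{-p_jx},
\end{equation}
where the sum is finite and $b_0,\mu_j,p_j>0$. Then every $x_k'$ is
completely monotone on $J_k$, and there is a positive measure $\Pi$ on
$[0,\infty)^2$ such that
\begin{equation}\label{eq:Watson0}
 x_k'(E)=\iint e^{-sx_k(E)-tE}\,\Pi(\dd s,\dd t),
 \quad k\geq1,\quad E\in J_k.
\end{equation}
\end{proposition}

\begin{proof}
The conclusions are invariant under increasing affine changes of $x$
and $E$. After a dilation and a sufficiently large translation, we may
assume that
$$
 q(x)=x+w(x),\quad w(x)=\sum_j\mu_je^{-p_jx},\quad
 w(0)=\sum_j\mu_j\leq\frac1{10}.
$$
Write $\cL=\cL_0+\mathcal M$, where
$$
 \cL_0F=F'''+4(E-x)F'-2F,\quad \mathcal MF=-4wF'-2w'F.
$$

\medskip
\noindent Step 1: a positive inverse for $-\cL_0$.
For $\sigma\geq0$ and $0\leq\eta\leq1$, put
$$
 \Phi_\sigma(\eta):=
 \exp\left(-\sigma\eta^2x-\sigma(1-\eta^2)E
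 -\frac{\sigma^3(1-\eta^6)}{12}\right),
 \quad
 R_\sigma:=\frac12\int_0^1\Phi_\sigma(\eta)\,\dd\eta.
$$
With $s=\sigma\eta^2$, we have
$$
 \cL_0\Phi_\sigma=-\bigl(s^3+4s(E-x)+2\bigr)\Phi_\sigma
 =-2\,\partial_\eta(\eta\Phi_\sigma).
$$
Integration over $\eta$ yields
\begin{equation}\label{eq:R}
 \cL_0R_\sigma=-e^{-\sigma x}.
\end{equation}
As a function of $(x,E)$, $R_\sigma$ is the Laplace transform of a
positive measure carried by the segment $s+t=\sigma$ in $[0,\infty)^2$.
Since $1-\eta^6\geq1-\eta$, its mass $M_\sigma$ is at most
$\frac12\min(1,12\sigma^{-3})$. Consequently,
\begin{equation}\label{eq:mass}
 4\sigma M_\sigma\leq2\cdot12^{1/3}<5.
\end{equation}

\medskip
\noindent Step 2: iteration.
The perturbation acts on exponentials with positive coefficients:
\begin{equation}\label{eq:M}
 \mathcal Me^{-sx}=\sum_j\mu_j(4s+2p_j)e^{-(s+p_j)x}.
\end{equation}
Let $F_0=1$, so that $\cL_0F_0=-2$. If $F_n$ is the Laplace transform
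of a compactly supported positive measure $\Pi_n$, define
$$
 F_{n+1}(x,E):=\iint e^{-tE}\sum_j\mu_j(4s+2p_j)R_{s+p_j}(x,E)\,
 \Pi_n(\dd s,\dd t).
$$
This is the Laplace transform of a measure $\Pi_{n+1}$ of the same
kind. By \eqref{eq:R} and \eqref{eq:M}, we have
$\cL_0F_{n+1}=-\mathcal MF_n$. Since $4s+2p_j\leq4(s+p_j)$, the bound
\eqref{eq:mass} shows that the mass of $\Pi_{n+1}$ is at most
$5w(0)\leq1/2$ times that of $\Pi_n$. Thus $\Pi:=\sum_n\Pi_n$ is
finite. Its Laplace transform $F=\sum_nF_n$ is jointly completely
monotone for $x,E>0$, where the series can be differentiated term by
term. The sum for $\cL F$ telescopes, and $\cL F=-2$.

\medskip
\noindent Step 3: large values of $E$.
Fix $k$. For large $E$, both $E$ and $x_k(E)$ are positive. The
functions $F,F',F''$ are bounded on $[1,\infty)$, whilst $u$ and $u'$
decay faster than any exponential. Hence $\cB\to0$ at infinity and
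\eqref{eq:flow} holds. This is \eqref{eq:Watson0} for large $E$. By
Lemma~\ref{lem:flow}, $x_k'$ is completely monotone for large $E$. It
is real-analytic on $J_k$, so Lemma~\ref{lem:CM}(ii) extends its
complete monotonicity to all of $J_k$.

\medskip
\noindent Step 4: the formula on the whole interval.
Fix a large $E_1$, and let $0\leq\tau<E_1-\inf J_k$. By Step~3, both
$x_k'(E_1-\tau)$ and $x_k(E_1)-x_k(E_1-\tau)$ are sums of power series
in $\tau$ with nonnegative coefficients. By Tonelli's theorem,
$$
 \iint e^{-sx_k(E_1-\tau)-t(E_1-\tau)}\,\Pi(\dd s,\dd t)
$$
is also the sum, possibly infinite, of such a series. It equals
$x_k'(E_1-\tau)$ for small $\tau$. The two series therefore have the
same coefficients, and equality holds throughout the range of $\tau$.
\end{proof}

\begin{proposition}\label{prop:general}
If $q$ is confining and $q''$ is completely monotone, then
\eqref{eq:Watson0} holds for some positive measure $\Pi$.
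\end{proposition}

\begin{proof}
Write $q''(x)=\int e^{-px}\rho(\dd p)$. By truncation and Riemann sums,
choose finitely supported positive measures $\rho_m$ on $(0,\infty)$
whose Laplace transforms converge to $q''$ locally uniformly on $I$.
Fix $x_0$ with $q'(x_0)>0$. Let $q_m$ have the transform of $\rho_m$ as
its second derivative, and the same value and slope as $q$ at $x_0$.
Then $q_m$ has the form \eqref{eq:exp}, with
$b_0=q_m'(+\infty)\geq q'(x_0)$. Moreover, $q_m\to q$ locally
uniformly, and each $q_m$ lies above the tangent to $q$ at $x_0$.

By Lemma~\ref{lem:limit}, the zeros $x_k(\,\cdot\,;q_m)$ converge to
$x_k$. They are concave and their limit is smooth, so their derivatives
converge as well. Let $\Pi^{(m)}$ be the measure supplied by
Proposition~\ref{prop:exp} for $q_m$. Formula \eqref{eq:Watson0} at one
point shows that these measures are uniformly bounded on compact sets.
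Pass to a subsequence which converges vaguely to a measure $\Pi$.

Now fix $k$ and $E'<E$ in $J_k$. The integrals \eqref{eq:Watson0} for
$q_m$ at $E'$ are bounded in $m$. For large $m$, the integrand at $E$
is at most $e^{-\delta(s+t)}$ times the integrand at $E'$, with
$\delta>0$ independent of $m$. The tails of the integrals at $E$ are
thus uniformly small. On compact sets the integrands converge
uniformly, and we may pass to the limit.
\end{proof}

\section{Continuation to the upper half-plane}\label{sec:Pick}

The flux identity in the next proof is a case of Hille's Green
transform \cite[Chapter~11]{Hille}. Confining complex zeros by such
identities is also the idea behind the work of Loeffel, Martin, Simon,
and Wightman \cite{LMSW} on the eigenvalues of the anharmonic
oscillator.

\begin{proposition}\label{prop:rational}
Let $a$ be finite, and let
\begin{equation}\label{eq:rational}
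 q(x)=b_0x+c_0+w(x),\quad w(x)=\sum_j\frac{\mu_j}{x-a_j},
\end{equation}
where the sum is finite, $b_0,\mu_j>0$, and $a_j\leq a$. Then every
$x_k$ is operator monotone on $J_k$.
\end{proposition}

\begin{proof}
By an affine change we may take $b_0=1$ and $c_0=0$. Note that
$\Ima w\leq0$ in $\Hh$.

\medskip
\noindent Step 1: solutions near infinity.
Let $E$ range over a disc in $\C$, and put $z=x-E$. For large $|z|$ the
equation reads $u''=(z+w(z+E))u$, where $w(z+E)=O(1/z)$ uniformly in
$E$. We apply the Liouville--Green theorem
\cite[Chapter~6, Theorem~11.1]{Olver} with leading coefficient $z$. The
error-control function has variation $O(|z|^{-1/2})$. We obtain
solutions $u_0,u_1,u_2$ on the Riemann surface of $\log z$ near
infinity such that
\begin{equation}\label{eq:LG}
 u_l=z^{-1/4}\exp\left(\tfrac23(-1)^{l+1}z^{3/2}\right)
 \bigl(1+O(|z|^{-1/2})\bigr),
 \quad\left|\arg z-\frac{2\pi l}3\right|\leq\frac{5\pi}6.
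\end{equation}
These relations are uniform in $E$ and may be differentiated in $z$.
The Volterra series defining the $u_l$ converge uniformly, so the
solutions are holomorphic in $E$. The solution $u_0$ continues to a
holomorphic function of $(x,E)$ on
$(\C\setminus(-\infty,a])\times\C$. For real $E$ it is the recessive
solution.

The sectors for $u_0$ and $u_1$ overlap, as do those for $u_1$ and
$u_2$. Computing Wronskians in the overlaps gives
$W(u_0,u_1)=W(u_2,u_1)=2$. Hence
\begin{equation}\label{eq:Stokes}
 u_0=u_2+c(E)u_1
\end{equation}
for a holomorphic function $c$.

\medskip
\noindent Step 2: dissipation on horizontal lines.
Let $E\in\Hh$ and $0<\eta<\Ima E$, and put $y(t)=u_0(t+\ii\eta,E)$ for
$t\in\R$. The flux $P=\Ima(\overline y\,y')$ satisfies
$$
 P'(t)=\bigl(\eta-\Ima E+\Ima w(t+\ii\eta)\bigr)|y(t)|^2,
$$
and the first factor is negative. Since $P\to0$ as $t\to+\infty$, the
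flux is positive and strictly decreasing. In particular $y$ has no
zero, and we conclude that
\begin{equation}\label{eq:trap}
 u_0(x,E)\neq0,\quad 0<\Ima x<\Ima E.
\end{equation}

As $t\to-\infty$ on the same line, $\arg z$ tends to $\pi$ from above,
and
$$
 \Rea z^{3/2}\sim\tfrac32(\Ima E-\eta)|t|^{1/2}.
$$
By \eqref{eq:LG}, $u_2$ and its derivative tend to zero there. If
$c(E)$ vanished, then $P$ would tend to zero at $-\infty$ too, which is
impossible. Thus
\begin{equation}\label{eq:c}
 c(E)\neq0,\quad E\in\Hh.
\end{equation}

\medskip
\noindent Step 3: continuation along a path.
The function $x_k$ is holomorphic near $J_k$ and has positive
derivative on $J_k$. It therefore maps the points just above $J_k$ into
$\Hh$. Let $E(\tau)$, $0\leq\tau\leq1$, be a path in $\Hh$ starting at
such a point, and suppose that the zero has been continued as $x(\tau)$
for $\tau<1$. By \eqref{eq:trap} and continuity,
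$\Ima x(\tau)\geq\Ima E(\tau)$ throughout.

Suppose that $x(\tau)\to\infty$ as $\tau\to1$. By \eqref{eq:LG}, $u_0$
has no large zeros with $|\arg z|\leq5\pi/6$. For $\tau$ near $1$ we
therefore have $5\pi/6<\arg z<7\pi/6$. In this sector, for large $|z|$,
the quotient $u_2/u_1$ has a holomorphic logarithm
$$
 \ell(z,E)=-\tfrac43z^{3/2}+O(|z|^{-1/2}).
$$
Along the path, \eqref{eq:Stokes} gives $e^\ell=-c(E(\tau))$. By
\eqref{eq:c}, the right-hand side has a continuous logarithm on the
closed interval $[0,1]$. Two continuous logarithms differ by a
constant, so $\ell$ stays bounded. This contradicts $z\to\infty$.

Hence $x(\tau)$ has a finite cluster point $x_*$, and $x_*\in\Hh$. It
is a zero of the nontrivial solution $u_0(\,\cdot\,,E(1))$ at a regular
point of the equation, and so it is simple. Near $(x_*,E(1))$, the zero
set of $u_0$ is the graph of one holomorphic function of $E$. The
continued zero meets this graph for some $\tau$ close to $1$ and
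coincides with it afterwards. The continuation thus reaches $\tau=1$.

It follows that $x_k$ continues along every path in $\Hh$, with values
in $\Hh$. The monodromy theorem makes the continuation single-valued,
and Loewner's theorem completes the proof.
\end{proof}

\begin{proposition}\label{prop:opconvex}
If $q$ is confining and operator convex, then every $x_k$ is operator
monotone on $J_k$.
\end{proposition}

\begin{proof}
We may assume that $a$ is finite, since otherwise $I$ and $J_k$ can be
exhausted by half-lines. Use \eqref{eq:Kraus} with $q'(x_0)>0$, and
approximate $\rho$ weakly by finitely supported positive measures on
$(0,1/(x_0-a)]$. This gives convex potentials $q_m\to q$ with a common
tangent at $x_0$. For $\sigma>0$,
$$
 \frac{y^2}{1+\sigma y}
 =\frac y\sigma-\frac1{\sigma^2}+\frac{\sigma^{-3}}{y+1/\sigma},
$$
so each $q_m$ has the form \eqref{eq:rational}. The result follows from
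Proposition~\ref{prop:rational} and Lemma~\ref{lem:limit}.
\end{proof}

\section{The strong-field limit}\label{sec:field}

Let $e_k$ be the $k$-th Dirichlet eigenvalue of $-\partial_t^2+t$ on
$(0,\infty)$, so that $-e_k$ is the $k$-th zero of the Airy function.

\begin{lemma}\label{lem:field}
Let $q$ be any confining potential. Fix $k$, and put
$$
 f_b(y):=b\Bigl(y-x_{k,b}\bigl(by+e_kb^{2/3}\bigr)\Bigr).
$$
Then every compact subset of $I$ lies in the domain of $f_b$ for large
$b$, and $f_b\to q$ locally uniformly on $I$ as $b\to\infty$.
\end{lemma}

\begin{proof}
Let $\Lambda_{k,b}$ be the inverse of $x_{k,b}$. Fix a compact set
$K\subset I$ and $\varepsilon>0$. The potential is continuous and
bounded below on $[\min K,\infty)$. Hence there are $\delta,C>0$ such
that, for $x\in K$,
$$
 q(x+t)\geq q(x)-\varepsilon-Ct\quad(t\geq0),\qquad
 q(x+t)\leq q(x)+\varepsilon\quad(0\leq t\leq\delta).
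$$
Let $e_k(T)$ be the $k$-th Dirichlet eigenvalue of $-\partial_t^2+t$ on
$(0,T)$. For $b>C$, the min--max principle and scaling give
$$
 (b-C)^{2/3}e_k-\varepsilon
 \leq\Lambda_{k,b}(x)-bx-q(x)
 \leq b^{2/3}e_k(b^{1/3}\delta)+\varepsilon.
$$
Cutting off the first $k$ Airy eigenfunctions shows that
$e_k(T)-e_k=O(e^{-T})$. Also $b^{2/3}-(b-C)^{2/3}\to0$. Therefore
$$
 \Lambda_{k,b}(x)=bx+e_kb^{2/3}+q(x)+o(1)
$$
locally uniformly on $I$. The increasing functions
$Y_b=(\Lambda_{k,b}-e_kb^{2/3})/b$ thus tend to the identity locally
uniformly, and so do their inverses $X_b$. Finally,
$$
 f_b(y)=b\bigl(y-X_b(y)\bigr)=q\bigl(X_b(y)\bigr)+o(1)=q(y)+o(1).
 \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Bernstein}]
Condition (1) is unchanged by a tilt, so
Proposition~\ref{prop:general} gives (1)$\Rightarrow$(2).

Assume (2). Let $\Omega$ be the interior of the set on which the
Laplace transform $F$ of $\Pi_b$ converges. By H\"older's inequality
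$\Omega$ is convex, and $F$ is jointly completely monotone there. Each
point $(x_{k,b}(E),E)$ belongs to $\Omega$, because both its
coordinates exceed those of another point of the same graph.
Lemma~\ref{lem:flow} now gives (3), together with the assertion about
$x_j-x_k$. The implication (3)$\Rightarrow$(4) is trivial. Under (4),
the functions $f_b''$ are completely monotone for an unbounded set of
$b$. Lemmas~\ref{lem:field} and~\ref{lem:CM}(i) then give (1).

Lastly, assume (1) and suppose that $q$ is not affine. Then $q'$ is
strictly increasing. Taking $F=1$ in \eqref{eq:Appell}, we find that
$u'(x_k)^2=\int_{x_k}^\infty q'u^2$. With \eqref{eq:Hadamard}, this
gives
$$
 q'\bigl(x_k(E)\bigr)<\frac1{x_k'(E)}<q'(+\infty).
$$
As $E\to\infty$, the left-hand side tends to $q'(+\infty)$. Hence the
completely monotone function $x_k'$ is not constant, and all its
inequalities are strict.
\end{proof}

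\begin{proof}[Proof of Theorem~\ref{thm:Pick}]
Proposition~\ref{prop:opconvex}, applied to each tilt, gives
(1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial. Assume (3).
The interval $J_{k,b}$ is unbounded above, so $x_{k,b}$ is operator
concave. Thus $f_b$ is operator convex for an unbounded set of $b$. By
Lemma~\ref{lem:field}, the limit $q$ is operator convex.
\end{proof}

\section{The radial equation}\label{sec:radial}

Put $c=\alpha^2-1/4$ and $q=c/x^2+w$. For the moment we assume only
that $\alpha>-1$ and that $w$ is even and real-analytic. The function
$U$ is determined by the Volterra equation
\begin{equation}\label{eq:Volterra}
 U(x)=1+\int_0^xt^{-2\alpha-1}\int_0^t
 s^{2\alpha+1}\bigl(w(s)-E\bigr)U(s)\,\dd s\,\dd t.
\end{equation}
It is analytic in $(x,E)$. Locally in $C^1$, it depends continuously on
$w$ for the topology of locally uniform convergence. We have
$(u_Eu'-uu_E')'=u^2$, and $u_Eu'-uu_E'=O(x^{2\alpha+2})$ at the origin.
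Hence
\begin{equation}\label{eq:Hadamard-r}
 r_k'(E)=-\frac1{u'(r_k)^2}\int_0^{r_k}u^2\,\dd x<0.
\end{equation}
No zero reaches the origin for finite $E$, since $U(0)=1$. Thus $r_k$
is real-analytic on an open interval which is unbounded above. By
Sturm's theorem, $r_k(E)\to0$ as $E\to\infty$.

The role of the exponentials is now played by
$$
 G_s(x):=\frac{\sinh sx}s\quad(s>0),\qquad G_0(x):=x.
$$
Write $\cL G=(\partial_x^2+4E)G'-\mathcal KG$, where
$\mathcal KG=4qG'+2q'G$.

\begin{lemma}\label{lem:kernel}
Let $c\geq0$, and suppose that $v=2w+xw'$ is a finite sum
\begin{equation}\label{eq:vfinite}
 v(x)=\sum_j\mu_j\cosh p_jx,\quad\mu_j,p_j>0.
\end{equation}
Then, for every $s\geq0$,
$$
 \mathcal KG_s=\int\cosh(\sigma x)\,K(s,\dd\sigma),
$$
where $K(s,\cdot)$ is a finite positive measure on
$[0,s+\max_jp_j]$.
\end{lemma}

\begin{proof}
For $s=0$ we have $\mathcal KG_0=2v$. Let $s>0$. The smooth solution of
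$2w+xw'=v$ is
$$
 w(x)=\int_0^\infty p\,h(p)\cosh(px)\,\dd p,\quad
 h(p):=\sum_{j:\,p_j>p}\frac{\mu_j}{p_j^2},
$$
and $h$ is nonnegative and nonincreasing. The addition formulae show
that $w$ contributes
$$
 \int_0^\infty p\,h(p)\left\{\Bigl(2+\frac ps\Bigr)\cosh(s+p)x
 +\Bigl(2-\frac ps\Bigr)\cosh(s-p)x\right\}\dd p
$$
to $\mathcal KG_s$. The singular term contributes
$$
 4c\,\frac{sx\cosh sx-\sinh sx}{sx^3}
 =\frac{2c}s\int_0^s(s^2-\sigma^2)\cosh(\sigma x)\,\dd\sigma.
$$
Substituting $\sigma=s+p$ and $\sigma=|s-p|$ in the two terms of the
first integral, we find that $K(s,\cdot)$ has the density
$$
 \begin{cases}
 \dfrac{s^2-\sigma^2}s\,\bigl(2c+h(s-\sigma)+h(s+\sigma)\bigr),
 &0<\sigma<s,\\[9pt]
 \dfrac{\sigma^2-s^2}s\,\bigl(h(\sigma-s)-h(\sigma+s)\bigr),
 &\sigma>s.
 \end{cases}
$$
Both expressions are nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
Assume first that $v$ has the form \eqref{eq:vfinite}, so that $w$ is
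entire. Define positive measures by
$$
 \psi_0=\frac{\delta_0}{2E},\quad
 \psi_{n+1}(\dd\sigma)
 =\frac1{4E+\sigma^2}\int K(s,\dd\sigma)\,\psi_n(\dd s),
$$
and put $G^{[n]}=\int G_s\,\psi_n(\dd s)$. By Lemma~\ref{lem:kernel},
$$
 (\partial_x^2+4E)\,\partial_xG^{[0]}=2,\quad
 (\partial_x^2+4E)\,\partial_xG^{[n+1]}=\mathcal KG^{[n]}.
$$
Evaluating the identity of that lemma at $x=1$ gives
$$
 \int\cosh\sigma\,K(s,\dd\sigma)\leq C\cosh s,\quad
 C:=4|q(1)|+2|q'(1)|.
$$
Hence $\int\cosh s\,\psi_n(\dd s)\leq(2E)^{-1}(C/4E)^n$. The same
bound holds for the total variations when $E$ is complex, with $\Rea E$
in place of $E$. The series $G=\sum_nG^{[n]}$ therefore converges
locally uniformly for complex $x$ and $E$ with $|x|<1$ and
$\Rea E>C/4$, and $\cL G=2$. The energy enters only through products of
the completely monotone factors $(4E+\sigma^2)^{-1}$. Consequently,
\begin{equation}\label{eq:Gseries}
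 \frac{G(x,E)}x=\frac1{2E}+\sum_{i=0}^\infty g_i(E)x^{2i},
\end{equation}
where every $g_i$ is completely monotone on $(C/4,\infty)$.

Apply \eqref{eq:Appell} with $F=G$. At the origin, the coefficient of
$x^{2\alpha}$ in $\cB$ is a multiple of
$(\alpha+\frac12)^2-c-(\alpha+\frac12)=0$. Thus
$\cB=O(x^{2\alpha+2})$, which tends to zero. For large $E$ we have
$r_k<1$, and \eqref{eq:Hadamard-r} becomes
$$
 r_k'(E)=-G\bigl(r_k(E),E\bigr).
$$
This equation also holds for $r_0=0$. By \eqref{eq:Gseries}, the
function $G(-y,E)$ is jointly completely monotone on
$(-1,0]\times(C/4,\infty)$. Lemma~\ref{lem:flow}(ii), applied to the
solutions $y=-r_j$ and $y=-r_k$, proves (1) for large $E$. Moreover,
$$
 -\frac{\dd}{\dd E}\log\bigl(\sqrt E\,r_k\bigr)
 =\sum_{i=0}^\infty g_i(E)\,r_k^{2i},
$$
and Lemma~\ref{lem:flow}(i) proves (2) for large $E$.
Lemma~\ref{lem:CM}(ii) extends both conclusions to the whole interval
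of existence. That interval lies in $(0,\infty)$: since $w\geq0$,
equation \eqref{eq:Volterra} gives $U\geq1$ when $E\leq0$.

In general we use $w(x)=\int_0^1t\,v(tx)\,\dd t$. Under the hypothesis
of (2), $v$ is a locally uniform limit of sums \eqref{eq:vfinite}, and
again $w\geq0$. Under the hypothesis of (1), we approximate $v''$ in
this way and integrate twice. The approximants are then sums
\eqref{eq:vfinite} plus constants, and a constant merely translates
$E$. In either case the corresponding functions $U$ converge locally in
$C^1$. Their zeros converge because the zeros of the limit are simple.
Lemma~\ref{lem:CM}(i), applied to the negative logarithms, completes
the proof.
\end{proof}

\section{The classical orthogonal polynomials}\label{sec:classical}

The normal forms used here are given in
\cite[Eqs.~(4.24.2), (5.1.2), and (5.5.2)]{Szego}.

\begin{proof}[Proof of Corollary~\ref{cor:classical}]
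For $q(x)=x^2$ on $\R$ and $E=2n+1$, the recessive solution is
$e^{-x^2/2}H_n(x)$. This potential is operator convex, and
$J_k=(2k-1,\infty)$. Part (1) follows from Theorem~\ref{thm:Pick}.

For $E=4n+2\alpha+2$ and
\begin{equation}\label{eq:Laguerre}
 q(x)=x^2+\frac{\alpha^2-1/4}{x^2},\quad x>0,
\end{equation}
the function $x^{\alpha+1/2}e^{-x^2/2}L_n^{(\alpha)}(x^2)$ is both the
recessive and the regular solution. Hence
$x_k(E)=\sqrt{\xi_{n,n+1-k}}$ and $r_k(E)^2=\xi_{n,k}$. If
$|\alpha|\geq1/2$, then $q''$ is completely monotone and $v''=8$ is a
cosh transform. Theorems~\ref{thm:Bernstein} and~\ref{thm:radial}
apply. Since $E$ is affine in $n$, part (2) follows.

For the Jacobi polynomials, take $L=\pi$, $E=\gamma_n^2$, and
\begin{equation}\label{eq:Jacobi}
 q(\theta)=\frac{\alpha^2-1/4}{4\sin^2(\theta/2)}
 +\frac{\beta^2-1/4}{4\cos^2(\theta/2)}.
\end{equation}
The regular solution is a multiple of
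$$
 \Bigl(\sin\frac\theta2\Bigr)^{\alpha+1/2}
 \Bigl(\cos\frac\theta2\Bigr)^{\beta+1/2}
 P_n^{(\alpha,\beta)}(\cos\theta),
$$
so $r_k(E)=\theta_{n,k}$. Let $C_j=\alpha^2-1/4$ for even $j$ and
$C_j=\beta^2-1/4$ for odd $j$. The partial fraction expansion of $q$
gives
$$
 w(\theta)=\sum_{j=1}^\infty C_j
 \left(\frac1{(j\pi-\theta)^2}+\frac1{(j\pi+\theta)^2}\right),
$$
and therefore
$$
 2w+\theta w'
 =2\pi\int_0^\infty p^2\sum_{j=1}^\infty jC_je^{-j\pi p}
 \cosh(p\theta)\,\dd p,\quad|\theta|<\pi.
$$
All the $C_j$ are nonnegative, so this is a cosh transform. Part (3) is
now Theorem~\ref{thm:radial}(2).
\end{proof}

When the degree is allowed to vary continuously, the restriction at the
far endpoint cannot be removed.

\begin{proposition}\label{prop:sharp}
If $|\alpha|<1/2$, then no zero $x_k$ of the potential
\eqref{eq:Laguerre} is concave on $J_k$. If $\alpha>-1$ and
$|\beta|<1/2$, then no zero $r_k$ of the potential \eqref{eq:Jacobi} is
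convex on its interval of existence.
\end{proposition}

\begin{proof}
Let $E_*$ be the left endpoint of the interval of existence. An
increasing concave function on $\R$ is unbounded below, and a
decreasing convex one is unbounded above. We may therefore suppose that
$E_*$ is finite. As $E\downarrow E_*$, the zero then tends to the
endpoint $0$ in the first case and to $\pi$ in the second.

This endpoint is a regular singular point whose two exponents are
positive. Normalise $u$ continuously for $E$ near $E_*$, and choose a
second solution $\widetilde u$, also continuous in $E$, with Wronskian
one. Both solutions tend to zero at the endpoint, uniformly for such
$E$. At the zero of $u$ we have $|u'|^{-1}=|\widetilde u|\to0$, whilst
the integral of $u^2$ stays bounded. By \eqref{eq:Hadamard} or
\eqref{eq:Hadamard-r}, the derivative of the zero tends to $0$ as
$E\downarrow E_*$. In the concave, respectively convex, case its
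modulus would be positive and nonincreasing, which is a contradiction.
\end{proof}

In particular, take $\alpha=\beta=\lambda-1/2$ with $\lambda>-1/2$. The
angular zeros of the ultraspherical function of real degree $\nu$ are
completely monotone in $(\nu+\lambda)^2$ if and only if
$\lambda\notin(0,1)$.

\section{Concluding remarks}

Condition (1) of Theorem~\ref{thm:Bernstein} has a probabilistic
meaning. After translation of the variable and of the values, it says
that $q$ is the Laplace exponent of a L\'evy process without positive
jumps. The inverse of such an exponent is a Bernstein function, because
first-passage times form a subordinator \cite[Chapter~VII]{Bertoin}.
That inverse is the classical turning point of \eqref{eq:SL}.
Theorem~\ref{thm:Bernstein} shows that every zero of the recessive
solution inherits the alternating derivatives of the turning point.

Our theorems concern the spectral parameter. The ultraspherical index
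enters the potential itself, so the results of \cite{Castillo} are not
special cases of them. We do not know a comparable characterisation for
such parameters. We also do not know whether the hypothesis
$|\alpha|\geq1/2$ in Theorem~\ref{thm:radial} can be weakened, or
whether finitely many sign conditions on the derivatives of $q$ imply
the same number of sign conditions on those of $x_k$.

\end{document}
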